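\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[title]{appendix}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\IL{\mathsf{IL}}
\newcommand\ILP{\mathsf{ILP}}
\newcommand\GL{\mathsf{GL}}
\newcommand\interp{\mathbin{\rhd}}
\DeclareMathOperator\Voc{Voc}
\DeclareMathOperator\Sub{Sub}

\title{A short semantic proof of uniform interpolation\\
  for interpretability logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short, self-contained semantic proof of the theorem of Horvat,
  Sierra Miranda and Studer that the interpretability logic \(\IL\) has uniform
  interpolation. The interpolant of a formula with \(s\) subformulas is its
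  strongest consequence of modal depth at most \(2s+2\) in the given
  vocabulary. We verify this by one amalgamation of models, in a neighbourhood
  semantics for \(\IL\). Uniform interpolation for \(\ILP\) follows, and the
  same amalgam yields uniform Lyndon interpolation for both logics.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The interpretability logic \(\IL\) (see \cite{Visser1990}) adds to the
provability logic \(\GL\) a binary modality \(\interp\) for relative
interpretability. Horvat, Sierra Miranda and Studer \cite{HSS} proved that
\(\IL\) has uniform interpolation and deduced the same for \(\ILP\). They develop
wellfounded and non-wellfounded sequent calculi, eliminate cut, extract a system
of modal equations from a cyclic proof search, solve it with the fixpoint theorem
of \(\IL\), and verify the solution by two corecursive constructions of proofs.
They leave open the problem of finding a semantic proof.

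We give such a proof, starting from the Hilbert axioms and using neither sequent
calculi nor fixpoints. The interpolant of \(\phi\) just lists the types, of a
fixed modal depth, of the points at which \(\phi\) is true. To verify it, we glue
a model of \(\phi\) to a given model of the interpolant.

The paper makes three contributions.
\begin{enumerate}
  \item We work with models in which each point has a family of \emph{cones},
    and \(\phi\interp\psi\) says that every cone meeting \(\phi\) meets \(\psi\).
    The cones of a point are independent of one another. Hence they can be
    amalgamated one at a time, and no ternary relation has to be kept transitive.
  \item We amalgamate these models, and obtain uniform interpolants with an
    explicit bound on their depth. The core of the argument is
    Lemma~\ref{lm:projections}.
  \item By changing the valuation on the amalgam we obtain uniform Lyndon
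    interpolation, an extension proposed as future work in \cite{HSS}.
\end{enumerate}

\textbf{Related Work.}
Our argument draws on two lines of research. The first is uniform interpolation,
which goes back to Pitts \cite{Pitts} for intuitionistic logic and to Shavrukov
\cite{Shavrukov} for \(\GL\). Our strategy is that of Visser's proof for \(\GL\)
by layered bisimulations \cite{Visser1996}. From it we take the amalgam made of
pairs of points, and the idea of paying for two levels of modal depth with a drop
in the number of possible subformulas. Our good pairs adapt his witnessing
triples. What has to be added for \(\IL\) is the treatment of cones. Kurahashi
\cite{Kurahashi} made Visser's method sensitive to polarity, and we follow him in
Subsection~\ref{subsec:lyndon}. For a proof-theoretic approach to uniform Lyndon
interpolation in provability logics, see \cite{SS}.

The second line is the model theory of \(\IL\). Cone models are a mild
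generalization of the models of de Jongh and Veltman \cite{dJV}, and the cones in
our completeness proof are sets of critical successors in their sense. Truth
clauses of the same shape as ours occur in the Friedman models used for \(\ILP\)
in \cite{Visser1990} and in the topological semantics of Iwata and Kurahashi
\cite{IK}. Craig interpolation for \(\IL\) and \(\ILP\) is proved by Areces,
Hoogland and de Jongh \cite{AHJ}. We pass from \(\IL\) to \(\ILP\) by the
translation given there, in the same way as \cite{HSS}.

\textbf{Summary of Sections.}
Section~\ref{sec:preliminaries} fixes the logic and the notion of uniform
interpolant, and Section~\ref{sec:cones} introduces cone models.
Section~\ref{sec:interpolation} proves uniform interpolation for \(\IL\)
(Theorem~\ref{th:main}) and then treats \(\ILP\) and polarities.
Appendix~\ref{sec:completeness} contains a direct proof of completeness for cone
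models.

\section{Preliminaries}
\label{sec:preliminaries}

Formulas are built from propositional variables and \(\bot\) by \(\to\) and
\(\interp\). The other Boolean connectives are the usual abbreviations, and
\[
  \Box\phi := \neg\phi\interp\bot,\qquad
  \Diamond\phi := \neg(\phi\interp\bot),\qquad
  \boxdot\phi := \phi\wedge\Box\phi .
\]
We write \(\Voc(\phi)\) and \(\Sub(\phi)\) for the sets of variables and of
subformulas of \(\phi\). The \emph{depth} of \(\phi\) is the maximal number of
nested occurrences of \(\interp\) in it. A \emph{vocabulary} is a finite set of
variables.

\begin{definition}
  The logic \(\IL\) has the rules of modus ponens and necessitation (from
  \(\phi\) infer \(\Box\phi\)). Its axioms are the classical tautologies and
  \begin{align*}
    &(\mathrm K)\ \ \Box(\phi\to\psi)\to(\Box\phi\to\Box\psi),
    &&(4)\ \ \Box\phi\to\Box\Box\phi,\\
    &(\mathrm L)\ \ \Box(\Box\phi\to\phi)\to\Box\phi,
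    &&(\mathrm{J1})\ \ \Box(\phi\to\psi)\to(\phi\interp\psi),\\
    &(\mathrm{J2})\ \ (\phi\interp\chi)\wedge(\chi\interp\psi)\to(\phi\interp\psi),
    &&(\mathrm{J3})\ \ (\phi\interp\psi)\wedge(\chi\interp\psi)
        \to((\phi\vee\chi)\interp\psi),\\
    &(\mathrm{J4})\ \ (\phi\interp\psi)\to(\Diamond\phi\to\Diamond\psi),
    &&(\mathrm{J5})\ \ \Diamond\phi\interp\phi .
  \end{align*}
  The logic \(\ILP\) has the further axiom
  \((\mathrm P)\ (\phi\interp\psi)\to\Box(\phi\interp\psi)\).
\end{definition}

By necessitation and (J1), if \(\phi\to\psi\) is provable then so is
\(\phi\interp\psi\). With (J2), this shows that both logics allow the replacement
of provable equivalents. In particular, \(\Diamond\phi\) is equivalent to
\(\neg\Box\neg\phi\).

\begin{definition}
  Let \(L\) be \(\IL\) or \(\ILP\). A \emph{uniform interpolant} in \(L\) of a
  formula \(\phi\) for a vocabulary \(V\) is a formula \(\iota\) such that
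  \begin{enumerate}
    \item \(\Voc(\iota)\subseteq V\),
    \item \(L\vdash\phi\to\iota\),
    \item \(L\vdash\iota\to\psi\) whenever \(L\vdash\phi\to\psi\) and
      \(\Voc(\phi)\cap\Voc(\psi)\subseteq V\).
  \end{enumerate}
  The logic \(L\) \emph{has uniform interpolation} if such a formula exists for
  all \(\phi\) and \(V\).
\end{definition}

Condition 3 covers every \(\psi\) with \(\Voc(\psi)\subseteq V\), which is the
form considered in \cite{HSS}.

\section{Cone models for \(\IL\)}
\label{sec:cones}

\begin{definition}
  Let \(W\) be a set, and let \(N\) assign to each \(u\in W\) a family \(N(u)\)
  of subsets of \(W\), the \emph{cones} of \(u\). Put \(R[u]:=\bigcup N(u)\), and
  write \(uRv\) for \(v\in R[u]\). We call \((W,N)\) a \emph{frame} if
  \begin{enumerate}
    \item[(F1)] \(v\in C\in N(u)\) implies \(R[v]\subseteq C\), and
    \item[(F2)] there is no infinite chain \(u_0Ru_1Ru_2\cdots\).
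  \end{enumerate}
  A \emph{(cone) model} is a frame with a valuation of the variables. A set of
  points \emph{meets} \(\phi\) if \(\phi\) is true at one of its elements. Truth
  is classical for \(\bot\) and \(\to\), and
  \[
    u\Vdash\phi\interp\psi \quad\text{iff}\quad
    \text{every cone of \(u\) that meets \(\phi\) also meets \(\psi\).}
  \]
  A formula is \emph{valid} if it is true at all points of all models.
\end{definition}

By (F1), the relation \(R\) is transitive. A model is \emph{union-closed} if each
\(N(u)\) is closed under arbitrary unions, including the empty one. Closing each
\(N(u)\) under unions preserves \(R\), (F1) and the truth of all formulas. Truth
is also preserved by disjoint unions of models. So any two points, of any two
models, can be assumed to lie in a single union-closed model.

\begin{theorem}\label{th:completeness}
  A formula is provable in \(\IL\) if and only if it is valid.
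\end{theorem}
\begin{proof}
  The truth clause gives \(\Box\) and \(\Diamond\) their Kripke meaning with
  respect to \(R\), which is transitive and conversely wellfounded. Hence (K),
  (4) and (L) are valid, and the rules preserve validity. Axiom (J1) is valid
  because the cones of \(u\) are subsets of \(R[u]\). Axioms (J2) and (J3) are
  immediate, and (J4) follows propositionally from an instance of (J2). By (F1),
  a cone that meets \(\Diamond\phi\) meets \(\phi\), which is (J5). The converse
  implication is proved in Appendix~\ref{sec:completeness}.
\end{proof}

\begin{remark}
  A reader who accepts the completeness of \(\IL\) for Veltman models \cite{dJV}
  can skip the appendix. A Veltman model has a transitive, conversely wellfounded
  relation \(R\) and, for each \(u\), a preorder \(S_u\) on \(R[u]\) that contains
  the restriction of \(R\) to \(R[u]\). There \(u\Vdash\phi\interp\psi\) means that
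  \(S_u[v]\) meets \(\psi\) for every \(v\in R[u]\) with \(v\Vdash\phi\). Putting
  \(N(u):=\{S_u[v]\mid v\in R[u]\}\) gives a cone model with the same truth
  relation.
\end{remark}

\section{Uniform interpolation}
\label{sec:interpolation}

Fix a formula \(\phi\) and a vocabulary \(V\), and put \(\Sigma:=\Sub(\phi)\).

\subsection{Construction of the interpolant}
\label{subsec:construction}

Let \(\mathcal L_n\) be the set of formulas of depth at most \(n\) with variables
in \(V\). Every formula of \(\mathcal L_{n+1}\) is a Boolean combination of
variables in \(V\) and formulas \(\alpha\interp\beta\) with
\(\alpha,\beta\in\mathcal L_n\). So, by induction, \(\mathcal L_n\) is finite up to
equivalence. Fix a finite set of representatives for each \(n\).

For points \(u,u'\), possibly of different models, write \(u\equiv_n u'\) if they
satisfy the same formulas of \(\mathcal L_n\). Let \(\chi^n_u\in\mathcal L_n\) be
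the conjunction of the representatives true at \(u\). For each \(n\) there are
only finitely many formulas \(\chi^n_u\), and since \(\mathcal L_n\) is closed
under negation,
\[
  u'\Vdash\chi^n_u \quad\text{iff}\quad u\equiv_n u'.
\]

\begin{definition}\label{def:interpolant}
  Put \(m:=2|\Sigma|+2\) and
  \[
    \iota:=\bigvee\{\chi^m_w \mid w\text{ is a point of some model and }
    w\Vdash\phi\}.
  \]
\end{definition}

For sets of points, \(C\equiv_n C'\) means that each \(v\in C\) has a \(v'\in C'\)
with \(v\equiv_n v'\), and each \(v'\in C'\) has a \(v\in C\) with
\(v\equiv_n v'\).

\begin{lemma}[Back and forth]\label{lm:back-and-forth}
  Let \(u\equiv_{n+1}u'\) in a union-closed model. For every \(C\in N(u)\) there
  is a \(C'\in N(u')\) with \(C\equiv_n C'\), and for every \(C'\in N(u')\) there
  is a \(C\in N(u)\) with \(C\equiv_n C'\).
\end{lemma}
\begin{proof}
  By symmetry it suffices to prove the first claim. Put
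  \(\gamma:=\bigvee\{\chi^n_v\mid v\in C\}\), and let \(C'\) be the union of all
  cones of \(u'\) throughout which \(\gamma\) is true. Then \(C'\in N(u')\), and
  each \(v'\in C'\) has a \(v\in C\) with \(v\equiv_n v'\). Conversely, let
  \(v\in C\). The cone \(C\) shows that \(u\Vdash\neg(\chi^n_v\interp\neg\gamma)\).
  This formula is in \(\mathcal L_{n+1}\), so it is true at \(u'\). Hence some cone
  of \(u'\) meets \(\chi^n_v\) but not \(\neg\gamma\), and this cone is contained
  in \(C'\).
\end{proof}

\subsection{Amalgamation}
\label{subsec:amalgamation}

Fix a union-closed model with frame \((W,N)\). We build a frame whose points are
pairs \((u,u')\) that behave like \(u\) on the formulas of \(\Sigma\), and like
\(u'\) on formulas of arbitrary depth. For \(X\subseteq W\) and \(u\in W\) put
\begin{align*}
  \Sigma(X)&:=\{\alpha\in\Sigma\mid X\text{ meets }\alpha\},
  & d(u)&:=\Sigma(R[u]),\\
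  d^+(u)&:=\Sigma(\{u\}\cup R[u]),
  & k_u&:=2\,|d(u)|.
\end{align*}
By (F1),
\begin{equation}\label{eq:chain}\tag{$*$}
  v\in C\in N(u)\quad\text{implies}\quad
  d(v)\subseteq d^+(v)\subseteq\Sigma(C)\subseteq d(u).
\end{equation}

Each use of Lemma~\ref{lm:back-and-forth} costs one level of \(\equiv\). We can
afford this when \(d\) shrinks. For the steps where it does not shrink, condition
(G2) below keeps a reserve of partners that cost nothing.

\begin{definition}
  A pair \((u,u')\in W\times W\) is \emph{good} if
  \begin{enumerate}
    \item[(G1)] \(u\equiv_{k_u+1}u'\), and
    \item[(G2)] for every \(v'\in R[u']\) there is a \(v\in W\) with
      \(v\equiv_{k_u+1}v'\) and \(d^+(v)\subseteq d(u)\).
  \end{enumerate}
\end{definition}

\begin{lemma}\label{lm:good}
  \leavevmode
  \begin{enumerate}
    \item If \(u\equiv_{k_u+2}u'\), then \((u,u')\) is good.
    \item If \(d(v)\subsetneq d(u)\) and \(v\equiv_{k_u}v'\), then \((v,v')\) is
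      good.
  \end{enumerate}
\end{lemma}
\begin{proof}
  In 1, condition (G1) is clear. If \(v'\in R[u']\), then
  Lemma~\ref{lm:back-and-forth} gives a \(v\in R[u]\) with
  \(v\equiv_{k_u+1}v'\), and \(d^+(v)\subseteq d(u)\) by \eqref{eq:chain}. In 2 we
  have \(k_v+2\leq k_u\), so 1 applies to \((v,v')\).
\end{proof}

\begin{definition}
  A \emph{match} of a good pair \((u,u')\) is a pair
  \((C,C')\in N(u)\times N(u')\) with \(C\equiv_{k_u}C'\). The \emph{amalgam} has
  the good pairs as its points. The cones of \((u,u')\) are the sets
  \[
    E(C,C'):=\{(v,v')\text{ good}\mid d^+(v)\subseteq\Sigma(C)
    \text{ and }v'\in C'\},
  \]
  where \((C,C')\) ranges over the matches of \((u,u')\).
\end{definition}

Note that we do not require \(v\in C\), or even \(uRv\).

\begin{lemma}\label{lm:frame}
  The amalgam is a frame.
\end{lemma}
\begin{proof}
  If \((x,x')\) lies in a cone of \((v,v')\), then \(d^+(x)\subseteq d(v)\) and
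  \(v'Rx'\). The latter gives (F2). If moreover \((v,v')\in E(C,C')\), then
  \(d^+(x)\subseteq d(v)\subseteq\Sigma(C)\) and \(x'\in R[v']\subseteq C'\). Thus
  \((x,x')\in E(C,C')\), which is (F1).
\end{proof}

\begin{lemma}[Projections]\label{lm:projections}
  Let \((C,C')\) be a match of a good pair \((u,u')\). Let \(X\) and \(X'\) be the
  sets of first and of second coordinates of the elements of \(E(C,C')\). Then
  \(\Sigma(X)=\Sigma(C)\) and \(X'=C'\).
\end{lemma}
\begin{proof}
  The inclusions \(\Sigma(X)\subseteq\Sigma(C)\) and \(X'\subseteq C'\) hold by
  definition.

  Let \(\alpha\in\Sigma(C)\). By (F2), choose \(v\) that is \(R\)-maximal among the
  points of \(C\) satisfying \(\alpha\). Since \(R[v]\subseteq C\), we have
  \(\alpha\notin d(v)\), so \(d(v)\subsetneq d(u)\) by \eqref{eq:chain}. Choose
  \(v'\in C'\) with \(v\equiv_{k_u}v'\). Then \((v,v')\) is good by
  Lemma~\ref{lm:good}(2), and lies in \(E(C,C')\) by \eqref{eq:chain}. Hence
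  \(\alpha\in\Sigma(X)\).

  Now let \(v'\in C'\). We need a \(v\) such that \((v,v')\) is good and
  \(d^+(v)\subseteq\Sigma(C)\).

  Case 1: \(\Sigma(C)\subsetneq d(u)\). Choose \(v\in C\) with
  \(v\equiv_{k_u}v'\). Then
  \(d(v)\subseteq d^+(v)\subseteq\Sigma(C)\subsetneq d(u)\), and \((v,v')\) is good
  by Lemma~\ref{lm:good}(2).

  Case 2: \(\Sigma(C)=d(u)\). By (G2) there is a \(v\) with \(v\equiv_{k_u+1}v'\)
  and \(d^+(v)\subseteq d(u)=\Sigma(C)\). If \(d(v)\subsetneq d(u)\), then
  \((v,v')\) is good by Lemma~\ref{lm:good}(2). Otherwise \(d(v)=d(u)\) and
  \(k_v=k_u\). Then \((v,v')\) satisfies (G1) by the choice of \(v\), and it
  inherits (G2) from \((u,u')\) because \(R[v']\subseteq R[u']\).
\end{proof}

\subsection{Verification}

Suppose the amalgam is given a valuation. We say that a formula \(\alpha\)
\emph{follows the first coordinate} if, for all good pairs,
\((u,u')\Vdash\alpha\) iff \(u\Vdash\alpha\). Following the second coordinate is
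defined in the same way, with \(u'\) in place of \(u\).

\begin{lemma}\label{lm:truth}
  For every valuation on the amalgam, the following hold.
  \begin{enumerate}
    \item A formula of \(\Sigma\) follows the first coordinate if all its
      variables do.
    \item An arbitrary formula follows the second coordinate if all its
      variables do.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We argue by induction on the formula. Only the case \(\alpha\interp\beta\) needs
  attention. Let \((u,u')\) be good.

  For 1, let \((C,C')\) be a match of \((u,u')\). By the induction hypothesis and
  Lemma~\ref{lm:projections}, \(E(C,C')\) meets \(\alpha\) iff \(C\) does, and
  likewise for \(\beta\). By (G1) and Lemma~\ref{lm:back-and-forth}, every cone of
  \(u\) is the first component of a match. Hence
  \((u,u')\Vdash\alpha\interp\beta\) iff \(u\Vdash\alpha\interp\beta\).

  For 2, the same lemmas show that \(E(C,C')\) meets \(\alpha\) iff \(C'\) does,
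  likewise for \(\beta\), and that every cone of \(u'\) is the second component of
  a match. Hence \((u,u')\Vdash\alpha\interp\beta\) iff
  \(u'\Vdash\alpha\interp\beta\).
\end{proof}

\begin{theorem}\label{th:main}
  \(\IL\) has uniform interpolation. More precisely, the formula \(\iota\) of
  Definition~\ref{def:interpolant}, which has depth at most \(2|\Sub(\phi)|+2\), is
  a uniform interpolant of \(\phi\) for \(V\).
\end{theorem}
\begin{proof}
  Clearly \(\iota\in\mathcal L_m\), and \(\phi\to\iota\) is valid, hence provable by
  Theorem~\ref{th:completeness}. Suppose that \(\IL\vdash\phi\to\psi\) and
  \(\Voc(\phi)\cap\Voc(\psi)\subseteq V\). It remains to show that
  \(\iota\to\psi\) is valid.

  Let \(w'\Vdash\iota\). Then there is a \(w\Vdash\phi\) with \(w\equiv_m w'\), and
  we may assume that \(w\) and \(w'\) lie in one union-closed model. Since
  \(k_w+2\leq m\), the pair \((w,w')\) is good by Lemma~\ref{lm:good}(1). On the
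  amalgam, let the variables of \(\phi\) follow the first coordinate, and all other
  variables the second. By (G1), the two coordinates of a good pair agree on
  \(V\). So all variables of \(\psi\) follow the second coordinate.

  Now \((w,w')\Vdash\phi\) by Lemma~\ref{lm:truth}(1). Hence \((w,w')\Vdash\psi\) by
  Lemma~\ref{lm:frame} and soundness, and so \(w'\Vdash\psi\) by
  Lemma~\ref{lm:truth}(2).
\end{proof}

\subsection{Uniform interpolation of \(\ILP\)}

The translation \(\sharp\) of \cite{AHJ} fixes the variables and \(\bot\), commutes
with \(\to\), and satisfies
\((\alpha\interp\beta)^\sharp:=\boxdot(\alpha^\sharp\interp\beta^\sharp)\). It does
not change the variables of a formula.

\begin{proposition}\label{prop:translation}
  For every formula \(\alpha\),
  \begin{enumerate}
    \item \(\ILP\vdash\alpha\leftrightarrow\alpha^\sharp\), and
    \item \(\ILP\vdash\alpha\) implies \(\IL\vdash\alpha^\sharp\).
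  \end{enumerate}
\end{proposition}
\begin{proof}
  Part 1 follows by induction on \(\alpha\), using (P) and replacement.

  For 2 we use induction on proofs. By (4), \(\IL\) proves
  \((\Box\beta)^\sharp\leftrightarrow\Box\beta^\sharp\) and
  \((\Diamond\beta)^\sharp\leftrightarrow\Diamond\beta^\sharp\). So, up to
  equivalence in \(\IL\), the tautologies, (K), (4), (L) and the two rules
  translate into instances of themselves. The translation of (J4) is an instance
  of (J4) with a strengthened antecedent. The operator \(\boxdot\) preserves
  theorems and provable implications, and commutes with \(\wedge\). Applying it to
  instances of (J1), (J2), (J3) and (J5) therefore gives their translations.
  Finally, (P) translates into a formula equivalent to one of the form
  \(\boxdot\gamma\to\Box\boxdot\gamma\), which follows from (K) and (4).
\end{proof}

\begin{theorem}\label{th:ILP}
  \(\ILP\) has uniform interpolation.
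\end{theorem}
\begin{proof}
  Let \(\iota\) be a uniform interpolant of \(\phi^\sharp\) for \(V\) in \(\IL\). By
  Proposition~\ref{prop:translation}(1), \(\ILP\vdash\phi\to\iota\). Suppose that
  \(\ILP\vdash\phi\to\psi\) and \(\Voc(\phi)\cap\Voc(\psi)\subseteq V\). Then
  \(\IL\vdash\phi^\sharp\to\psi^\sharp\) by Proposition~\ref{prop:translation}(2).
  Hence \(\IL\vdash\iota\to\psi^\sharp\), and so \(\ILP\vdash\iota\to\psi\).
\end{proof}

\subsection{Uniform Lyndon interpolation}
\label{subsec:lyndon}

Nothing above depends on this subsection. Let \(\Voc_+(\alpha)\) and
\(\Voc_-(\alpha)\) be the sets of variables with a positive and with a negative
occurrence in \(\alpha\). Here \(\interp\), like \(\to\), reverses polarity in its
left argument only. A condition involving \(\pm\) is meant for both signs.

\begin{theorem}
  Let \(L\) be \(\IL\) or \(\ILP\). For every formula \(\phi\) and all vocabularies
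  \(V_+,V_-\) there is a formula \(\iota\) such that
  \(\Voc_\pm(\iota)\subseteq V_\pm\), \(L\vdash\phi\to\iota\), and
  \(L\vdash\iota\to\psi\) whenever \(L\vdash\phi\to\psi\) and
  \(\Voc_\pm(\phi)\cap\Voc_\pm(\psi)\subseteq V_\pm\).
\end{theorem}
\begin{proof}
  Since \(\sharp\) preserves polarities, the proof of Theorem~\ref{th:ILP} reduces
  the claim to \(L=\IL\). Let \(\mathcal L_n\) now consist of the formulas
  \(\alpha\) of depth at most \(n\) with \(\Voc_\pm(\alpha)\subseteq V_\pm\). Define
  \(\chi^n_u\) and \(\iota\) as before, with representatives taken from this set.
  Then \(\iota\in\mathcal L_m\) and \(\phi\to\iota\) is valid. Replace
  \(u\equiv_n u'\) everywhere by the relation \(u\preceq_n u'\), which says that
  \(u'\Vdash\chi^n_u\), that is, every formula of \(\mathcal L_n\) true at \(u\) is
  true at \(u'\).

  The first half of Lemma~\ref{lm:back-and-forth} keeps its proof, because
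  \(\neg(\chi^n_v\interp\neg\gamma)\) is still in \(\mathcal L_{n+1}\). The second
  half follows from the first, because exchanging \(V_+\) and \(V_-\) turns
  \(\preceq_n\) into its converse. Lemmas \ref{lm:good}, \ref{lm:frame},
  \ref{lm:projections} and \ref{lm:truth} use only
  Lemma~\ref{lm:back-and-forth} and the fact that level \(n+1\) implies level
  \(n\), so they remain true.

  Let \(\psi\) be as in the statement and let \(w'\Vdash\iota\). As in
  Theorem~\ref{th:main}, we find a good pair \((w,w')\) with \(w\Vdash\phi\). Let
  \(f_1\) and \(f_2\) be the valuations on the amalgam under which all variables
  follow the first and the second coordinate, respectively. By (G1),
  \(f_1(p)\subseteq f_2(p)\) for \(p\in V_+\), and \(f_2(p)\subseteq f_1(p)\) for
  \(p\in V_-\). Define a valuation \(f\) by
  \[
    (u,u')\in f(p)\quad\text{iff}\quad
    \big(p\in\Voc_+(\phi)\text{ and }u\Vdash p\big)\text{ or }
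    \big(p\in\Voc_-(\psi)\text{ and }u'\Vdash p\big).
  \]
  Then \(f_1\subseteq f\) on \(\Voc_+(\phi)\) and \(f\subseteq f_1\) on
  \(\Voc_-(\phi)\), while \(f\subseteq f_2\) on \(\Voc_+(\psi)\) and
  \(f_2\subseteq f\) on \(\Voc_-(\psi)\). Truth is monotone in the positive
  occurrences of variables and antitone in the negative ones. By
  Lemma~\ref{lm:truth}(1), \(\phi\) is true at \((w,w')\) under \(f_1\), hence under
  \(f\). So \(\psi\) is true there under \(f\), hence under \(f_2\). By
  Lemma~\ref{lm:truth}(2), \(w'\Vdash\psi\).
\end{proof}

\section{Future work}

We do not know how far the depth bound of Theorem~\ref{th:main} can be lowered. It
is also natural to ask whether amalgamation of cones applies to the sublogics of
\(\IL\) and to unary interpretability logics. For the latter,
Lemma~\ref{lm:back-and-forth} would need a replacement, since its proof uses both
arguments of \(\interp\).

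\begin{appendices}
\section{Completeness for cone models}
\label{sec:completeness}

We first recall the standard fact that
\begin{equation}\label{eq:loeb}\tag{$\dagger$}
  \IL\vdash\alpha\interp(\alpha\wedge\neg\Diamond\alpha).
\end{equation}
Put \(\gamma:=\alpha\wedge\neg\Diamond\alpha\). The contrapositive of (L) for
\(\neg\alpha\) gives \(\Diamond\alpha\to\Diamond\gamma\). Hence
\(\alpha\to\gamma\vee\Diamond\gamma\) is provable, and so is
\(\alpha\interp(\gamma\vee\Diamond\gamma)\). By (J5) and (J3) we have
\((\gamma\vee\Diamond\gamma)\interp\gamma\), and (J2) yields \eqref{eq:loeb}.

Now suppose that \(\IL\nvdash\theta\). Let \(W\) be the set of all maximal
\(\IL\)-consistent sets, with \(u\Vdash p\) iff \(p\in u\). For \(u\in W\), let
\(r(u)\) be the number of \(\alpha\in\Sub(\theta)\) with \(\Diamond\alpha\in u\). For
any formula \(\beta\) put
\[
  I(u,\beta):=\{\alpha\mid \alpha\interp\beta\in u\},\qquad
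  C(u,\beta):=\{v\in W\mid r(v)<r(u)\text{ and }v\cap I(u,\beta)=\varnothing\}.
\]
The cones of \(u\) are the sets \(C(u,\beta)\). By (J1), (J2), (J3) and (J5), the
set \(I(u,\beta)\) has the following properties.
\begin{enumerate}
  \item[(a)] It contains \(\bot\), and is closed under disjunction and under
    passing to provably stronger formulas.
  \item[(b)] If it contains \(\alpha\), then it contains \(\Diamond\alpha\).
  \item[(c)] It contains every \(\alpha\) with \(\Diamond\alpha\notin u\), that is,
    with \(\alpha\interp\bot\in u\).
\end{enumerate}

Condition (F2) holds because \(r\) decreases along \(R\). For (F1), let
\(v\in C(u,\beta)\) and \(x\in C(v,\beta')\), so that \(r(x)<r(u)\). If
\(\alpha\in I(u,\beta)\), then \(\Diamond\alpha\notin v\) by (b). Hence
\(\alpha\in I(v,\beta')\) by (c), and \(\alpha\notin x\). Thus \(x\in C(u,\beta)\).

\medskip\noindent
\textbf{Claim.} Let \(\alpha\in\Sub(\theta)\). Some element of \(C(u,\beta)\)
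contains \(\alpha\) iff \(\alpha\interp\beta\notin u\).

\medskip
The direction from left to right holds by definition. Conversely, write
\(I:=I(u,\beta)\) and suppose that \(\alpha\notin I\). By \eqref{eq:loeb} and (J2),
\(\alpha\wedge\neg\Diamond\alpha\notin I\). So by (a) the set
\(\{\alpha,\neg\Diamond\alpha\}\cup\{\neg\delta\mid\delta\in I\}\) is consistent.
Extend it to some \(v\in W\). By (c) and (b), \(\Diamond\delta\notin u\) implies
\(\Diamond\delta\notin v\) for every \(\delta\). Moreover \(\Diamond\alpha\in u\) by
(c), while \(\Diamond\alpha\notin v\). Hence \(r(v)<r(u)\) and \(v\in C(u,\beta)\),
which proves the claim.

Finally, we show by induction on \(\alpha\in\Sub(\theta)\) that \(u\Vdash\alpha\) iff
\(\alpha\in u\). The Boolean cases are clear. By the induction hypothesis and the
claim,
\[
  u\Vdash\alpha_0\interp\alpha_1\quad\text{iff}\quad
  \text{for all \(\beta\), }\ \alpha_1\interp\beta\in u
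  \text{ implies }\alpha_0\interp\beta\in u .
\]
The right-hand side follows from \(\alpha_0\interp\alpha_1\in u\) by (J2), and
implies it by taking \(\beta=\alpha_1\). So \(\theta\) is false at every \(u\in W\)
that contains \(\neg\theta\), and such a \(u\) exists. This completes the proof of
Theorem~\ref{th:completeness}. \qed
\end{appendices}

\renewcommand\refname{Bibliography}
\end{document}
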